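# Local strong solutions of Kolmogorov's two-equation model by one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kosewski and Kubica on local strong solutions of Kolmogorov's two-equation model of turbulence, including the pointwise bounds and the uniform existence time. The solution is the fixed point of one contraction built on the constant-coefficient heat equation. The proof needs no truncation, approximate problem, compactness argument or linear theory with variable coefficients.

## 1. The theorem

Let $\Omega=\prod_{i=1}^3\mathbb R/L_i\mathbb Z$ and let $\nu_0,\kappa_1,\dots,\kappa_4>0$. Kolmogorov's model for $u=(v,\omega,b)\in\mathbb R^3\times\mathbb R\times\mathbb R$ is

$$
\begin{aligned}
\partial_t v+v\cdot\nabla v-\nu_0\operatorname{div}(\mu D(v))&=-\nabla p,\qquad \operatorname{div}v=0,\\
\partial_t\omega+v\cdot\nabla\omega-\kappa_1\operatorname{div}(\mu\nabla\omega)&=-\kappa_2\omega^2,\\
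\partial_t b+v\cdot\nabla b-\kappa_3\operatorname{div}(\mu\nabla b)&=-b\omega+\kappa_4\mu|D(v)|^2,
\end{aligned}
\tag{1}
$$

where $\mu=b/\omega$ and $D(v)$ is the symmetric part of $\nabla v$. A *solution on* $[0,T]$ is a function

$$u\in L^2(0,T;H^3)\cap H^1(0,T;H^1)$$

with $\int_\Omega v=0$, with $\omega$ and $b$ bounded below by a positive constant, and satisfying (1) almost everywhere for some $p\in L^2(0,T;H^2)$.

**Theorem.** *Let $\delta>0$ and let $K\subset\{(a_1,a_2,a_3):0<a_1\le a_2,\ a_3>0\}$ be compact. There is $T>0$, depending only on $\delta$, $K$, $\Omega$ and the constants in (1), with the following property. Suppose that $u_0=(v_0,\omega_0,b_0)\in H^2$ satisfies*

$$\operatorname{div}v_0=0,\qquad \int_\Omega v_0=0,\qquad \|u_0\|_{L^2}^2+\|\nabla^2u_0\|_{L^2}^2\le\delta,$$

$$\omega_{\min}\le\omega_0\le\omega_{\max},\qquad b_{\min}\le b_0,\qquad(\omega_{\min},\omega_{\max},b_{\min})\in K.$$

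*Then (1) has a solution $u$ on $[0,T]$ with $u(0)=u_0$. It belongs to $C([0,T];H^2)$, and everywhere in $\Omega\times[0,T]$,*

$$
\frac{\omega_{\min}}{1+\kappa_2\omega_{\min}t}\le\omega\le\frac{\omega_{\max}}{1+\kappa_2\omega_{\max}t},
\qquad
b\ge\frac{b_{\min}}{(1+\kappa_2\omega_{\max}t)^{1/\kappa_2}}.
\tag{2}
$$

This contains all of Theorem 1 of [KK], where every constant except $\kappa_2$ is set equal to one. An individual datum is covered by taking $K$ to be a point. The weak formulation used in [KK] follows from (1) by integration by parts.

### Previous results

Global weak solutions were constructed by Bulíček and Málek [BM] and by Mielke and Naumann [MN]. I know of two proofs of local existence for $H^2$ data.

- Kosewski and Kubica [KK] truncate the system with four time-dependent cut-off functions. They prove energy estimates for Galerkin approximations and their time derivatives, pass to the limit by compactness, and remove the truncations.
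- Kosewski [Ko] proves existence and uniqueness in $H^s(\mathbb T^d)$ for all $s>d/2$. He also uses time-dependent truncations and Galerkin approximation, together with Kato–Ponce commutator estimates and fractional composition estimates.

Cuvillier, Fanelli and Salguero [CFS] allow $b_0$ to vanish. They use Littlewood–Paley theory and require $s>1+d/2$, which excludes $H^2$ in three dimensions. Gallagher and Moussa [GM] treat quasilinear parabolic systems without pressure by a fixed point argument, after building a variable-coefficient linear theory with paraproducts.

### What is new

The contribution is the proof. The diffusion coefficients stay in an interval $[m,M]\subset(0,\infty)$. We invert only the heat operator with the *largest* diffusivity $M$ and treat everything else as a source. By an exact identity for the heat equation, the second-order part of this source contributes only $1-m/M<1$ to the Lipschitz constant, however much $\mu$ oscillates. All other contributions are $O(T^{1/8})$.

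| In [KK] | Here |
|---|---|
| Four cut-offs, and their removal | None: $u$ stays uniformly close to $u_0$ |
| $L^2$ and $H^2$ energy estimates for each equation | One product inequality, applied to the whole system |
| Separate estimates of $\partial_tu$ and $\nabla\partial_tu$ | Included in the heat identity |
| Galerkin scheme, Aubin–Lions lemma, limits of nonlinear terms | Banach's fixed point theorem |

The same estimates give uniqueness, known from [Ko], and Lipschitz dependence on the data (Section 3).

Comparing an operator with a multiple of the Laplacian through a sharp $L^2$ estimate is a classical idea of Cordes and of Campanato [Ca]; see [So] for a parabolic use. The argument for (2) in Step 5 is that of [MN] and [KK], in condensed form. No result of these papers is used.

## 2. Proof of the theorem

Put $\Lambda=1-\Delta$ and $\|f\|_{H^k}=\|\Lambda^{k/2}f\|_{L^2}$, so that $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$. Write $L^qZ$ for $L^q(0,T;Z)$.

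We use the Sobolev embeddings $H^1\subset L^6\subset L^4$ and $H^2\subset W^{1,4}\subset C(\Omega)$. With Hölder's inequality and the product rule, they give

$$\|g\|_{L^4}\le C\|g\|_{L^2}^{1/4}\|g\|_{H^1}^{3/4},\tag{3}$$

$$\|ag\|_{H^1}\le\|a\|_{L^\infty}\|g\|_{H^1}+\|\nabla a\|_{L^4}\|g\|_{L^4}\le C\|a\|_{W^{1,4}}\|g\|_{H^1}.\tag{4}$$

The first inequality in (4) is the triangle inequality in $L^2$ for $(ag,\nabla(ag))=(ag,a\nabla g)+(0,(\nabla a)g)$. It also holds when $a$ is a matrix, measured in the operator norm.

**Constants.** The hypotheses give $\|u_0\|_{H^2}^2\le2\delta$, and hence also a bound for $\|u_0\|_{L^\infty}$. So there is $\rho\ge2$, depending only on $\delta,K,\Omega$, such that

$$\|u_0\|_{H^2}\le\rho,\qquad 2/\rho\le\omega_0,\,b_0\le\rho/2 .$$

Set

$$
m=\rho^{-2}\min\{\tfrac{\nu_0}2,\kappa_1,\kappa_3\},\qquad
M=\rho^{2}\max\{\tfrac{\nu_0}2,\kappa_1,\kappa_3\},\qquad
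\varepsilon=\frac m{2M},\qquad
R=\frac{\sqrt M\rho}{\varepsilon}.
$$

From now on, $C$ depends only on $\rho$, $\Omega$ and the constants in (1). In particular it does not depend on $T$.

### Step 1. The heat equation

Let $\mathcal H=\partial_t+M\Lambda$ and $Y=L^2H^1$. Define

$$X=\{z\in L^2H^3\cap H^1(0,T;H^1):z(0)\in H^2\},\qquad
\|z\|_X^2=M\|z(0)\|_{H^2}^2+\|\mathcal Hz\|_Y^2 .$$

**Lemma 1.** *For $z_0\in H^2$ and $f\in Y$ there is exactly one $z\in X$ with $\mathcal Hz=f$ and $z(0)=z_0$. In particular $X$ is complete. Every $z\in X$ lies in $C([0,T];H^2)$ and satisfies*

$$\max\big\{M\|\Lambda z\|_Y,\ \|\partial_tz\|_Y,\ \sqrt M\|z\|_{L^\infty H^2}\big\}\le\|z\|_X,\tag{5}$$

$$\|z-z(0)\|_{L^\infty W^{1,4}}+\|z\|_{L^2W^{2,4}}\le CT^{1/8}\|z\|_X.\tag{6}$$

*Proof.* Expand in a real orthonormal trigonometric basis $(e_k)$, with $\Lambda e_k=\lambda_ke_k$. The equation becomes $z_k'+M\lambda_kz_k=f_k$, which determines $z_k$ from $z_k(0)$. Square this equation, multiply by $\lambda_k$ and integrate:

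$$
M\lambda_k^2|z_k(t)|^2+\int_0^t\big(\lambda_k|z_k'|^2+M^2\lambda_k^3|z_k|^2\big)
=M\lambda_k^2|z_k(0)|^2+\int_0^t\lambda_k|f_k|^2 .
$$

The right sides are largest at $t=T$, where their sum is $M\|z_0\|_{H^2}^2+\|f\|_Y^2$. Hence $\sum z_ke_k$ converges in $C([0,T];H^2)$, in $L^2H^3$ and in $H^1(0,T;H^1)$, and (5) holds.

For (6), put $y=z-z(0)$. By (3) and Hölder's inequality in time,

$$
\|y\|_{L^\infty W^{1,4}}\le C\|y\|_{L^\infty H^1}^{1/4}\|y\|_{L^\infty H^2}^{3/4},
\qquad
\|z\|_{L^2W^{2,4}}\le C\|z\|_{L^2H^2}^{1/4}\|z\|_{L^2H^3}^{3/4}.
$$

Now use $\|y\|_{L^\infty H^1}\le T^{1/2}\|\partial_tz\|_Y$, $\ \|z\|_{L^2H^2}\le T^{1/2}\|z\|_{L^\infty H^2}$ and (5). ∎

We work in the closed set

$$E=\{u\in X:\ u(0)=u_0,\ \|u\|_X\le R\}.$$

It is not empty, since it contains the solution of $\mathcal Hu=0$, $u(0)=u_0$. By (6), every $u\in E$ satisfies $|u-u_0|\le CT^{1/8}$ pointwise. We take $T$ so small that this is at most $1/\rho$. Then

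$$1/\rho\le\omega,\,b\le\rho\quad\text{on }\Omega\times[0,T],\quad\text{for every }u=(v,\omega,b)\in E.\tag{7}$$

### Step 2. The fixed point equation

If $\operatorname{div}v=0$, then $\operatorname{div}(\mu D(v))=\frac\mu2\Delta v+D(v)\nabla\mu$. So the evolution equations in (1) read

$$\partial_tu+(\nabla p,0,0)=-A(u)\Lambda u+Q(u),\tag{8}$$

where $A(u)=\mu\operatorname{diag}(\frac{\nu_0}2,\frac{\nu_0}2,\frac{\nu_0}2,\kappa_1,\kappa_3)$ and

$$
Q(u)=A(u)u-v\cdot\nabla u+
\begin{pmatrix}
\nu_0D(v)\nabla\mu\\
\kappa_1\nabla\mu\cdot\nabla\omega-\kappa_2\omega^2\\
\kappa_3\nabla\mu\cdot\nabla b-b\omega+\kappa_4\mu|D(v)|^2
\end{pmatrix}.
$$

Only the form of $Q$ matters. Since $\mu u=\omega^{-1}bu$ and $\nabla\mu=\omega^{-1}\nabla b-b\omega^{-2}\nabla\omega$, it is a finite sum

$$Q(u)=\sum_jc_j(u)\,(\ell_ju)\,(\ell_j'u).$$

Here $\ell_ju$ and $\ell_j'u$ are entries of $(u,\nabla u)$, and $c_j(u)$ is a constant vector times one of $1$, $1/\omega$, $b/\omega$, $b/\omega^2$. For $u\in E$ define a linear operator by

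$$B(u)z=(M-A(u))\Lambda z+\sum_jc_j(u)\,(\ell_ju)\,(\ell_j'z).$$

Step 3 shows that it maps $X$ into $Y$.

Let $P$ be the orthogonal projection of $L^2(\Omega;\mathbb R^5)$ onto the triples whose velocity is divergence free and has mean zero. It commutes with $\Lambda$, so it has norm one on $Y$. We claim that $u\in E$ is a solution of (1) if and only if

$$\mathcal Hu=PB(u)u.\tag{9}$$

A solution has $Pu=u$. Adding $M\Lambda u$ to (8) and applying $P$ then gives (9).

Conversely, (9) gives $\mathcal H(u-Pu)=0$ with zero initial value, so $u=Pu$ by Lemma 1. Thus (9) becomes $\partial_tu=PF$, where $F\in Y$ is the right side of (8). The velocity part of $F$ is $\operatorname{div}(\nu_0\mu D(v)-v\otimes v)$, which has mean zero. Hence $F-PF=(\nabla p,0,0)$ for some $p\in L^2H^2$, and (8) holds.

### Step 3. Two estimates

**Lemma 2.** *For $u,w\in E$ and $z\in X$,*

$$\|B(u)z\|_Y\le(1-2\varepsilon+CT^{1/8})\|z\|_X,\tag{10}$$

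$$\|(B(u)-B(w))z\|_Y\le CT^{1/8}\|u-w\|_X\|z\|_X.\tag{11}$$

*Proof.* Let $c$ be $A$ or one of the $c_j$. It is a smooth function of $(\omega,b)$ on the square (7), so $c$ and $c'$ are bounded and Lipschitz there. By (5), $u$ and $w$ are bounded by $C$ in $L^\infty W^{1,4}$. From $\nabla c(u)=c'(u)\nabla u$ and

$$\nabla(c(u)-c(w))=c'(u)\nabla(u-w)+(c'(u)-c'(w))\nabla w$$

we therefore get

$$\|c(u)\|_{L^\infty W^{1,4}}\le C,\qquad\|c(u)-c(w)\|_{L^\infty W^{1,4}}\le C\|u-w\|_{L^\infty W^{1,4}}.\tag{12}$$

Next, two applications of (4) show that, for any $a$ and $y$,

$$\|a\,(\ell_jy)(\ell_j'z)\|_Y\le C\|a\|_{L^\infty W^{1,4}}\|y\|_{L^2W^{2,4}}\|z\|_{L^\infty H^2}.\tag{13}$$

By (7), the diagonal entries of $A(u)$ lie in $[m,M]$, so $\|M-A(u)\|_{L^\infty}\le M-m$. The first inequality in (4), together with (12) and (13), gives

$$\|B(u)z\|_Y\le(M-m)\|\Lambda z\|_Y+C\|z\|_{L^2W^{2,4}}+C\|u\|_{L^2W^{2,4}}\|z\|_{L^\infty H^2}.$$

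By (5), the first term is at most $(1-m/M)\|z\|_X=(1-2\varepsilon)\|z\|_X$. By (5) and (6), the other two are at most $CT^{1/8}\|z\|_X$. This proves (10).

For (11), write

$$
(B(u)-B(w))z=(A(w)-A(u))\Lambda z+\sum_j\Big[(c_j(u)-c_j(w))\,\ell_ju+c_j(w)\,\ell_j(u-w)\Big]\ell_j'z .
$$

Apply (4) to the first term and (13) to the sum. With (12) and (5), this gives

$$\|(B(u)-B(w))z\|_Y\le C\big(\|u-w\|_{L^\infty W^{1,4}}+\|u-w\|_{L^2W^{2,4}}\big)\|z\|_X.\tag{14}$$

Since $(u-w)(0)=0$, (6) yields (11). ∎

### Step 4. The contraction

For $u\in E$, use Lemma 1 to define $\Phi(u)\in X$ by

$$\mathcal H\Phi(u)=PB(u)u,\qquad\Phi(u)(0)=u_0.$$

By the definition of $\|\cdot\|_X$ and Lemma 2, all $u,w\in E$ satisfy

$$\|\Phi(u)\|_X\le\sqrt M\rho+\|B(u)u\|_Y\le\varepsilon R+(1-2\varepsilon+CT^{1/8})R$$

and

$$
\begin{aligned}
\|\Phi(u)-\Phi(w)\|_X&\le\|B(u)(u-w)\|_Y+\|(B(u)-B(w))w\|_Y\\
&\le(1-2\varepsilon+CT^{1/8})\|u-w\|_X .
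\end{aligned}
$$

Decrease $T$ so that $CT^{1/8}\le\varepsilon$ in both estimates. Then $\Phi$ maps $E$ into itself and has Lipschitz constant at most $1-\varepsilon$. Its fixed point satisfies (9), so it is a solution of (1), and it lies in $C([0,T];H^2)$.

Both restrictions on $T$ involve only $\rho$, $\Omega$ and the constants in (1). Hence $T$ has the asserted uniformity.

### Step 5. The pointwise bounds

Let $\mathcal L_\kappa z=\partial_tz+v\cdot\nabla z-\kappa\operatorname{div}(\mu\nabla z)$, with $\kappa>0$. Suppose that a scalar $z\in X$ satisfies

$$z(0)\le0,\qquad\mathcal L_\kappa z+hz\le0\quad\text{for some bounded }h\ge0.$$

Multiply by $z_+=\max(z,0)$ and integrate over $\Omega$. Since $\operatorname{div}v=0$ and $\mu>0$,

$$\frac12\frac d{dt}\|z_+\|_{L^2}^2\le-\int_\Omega\big(\kappa\mu|\nabla z_+|^2+hz_+^2\big)\le0 .$$

So $z\le0$, and this holds everywhere because $z$ is continuous.

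Denote the three bounds in (2), in order, by $\underline\omega$, $\overline\omega$ and $\underline b$. They are positive and satisfy

$$\underline\omega'=-\kappa_2\underline\omega^2,\qquad\overline\omega'=-\kappa_2\overline\omega^2,\qquad\underline b'=-\overline\omega\,\underline b .$$

Recall that $\omega>0$ by (7), and apply the preceding observation three times in turn:

$$
\begin{aligned}
z&=\underline\omega-\omega:&&\mathcal L_{\kappa_1}z+\kappa_2(\omega+\underline\omega)z=0,\\
z&=\omega-\overline\omega:&&\mathcal L_{\kappa_1}z+\kappa_2(\omega+\overline\omega)z=0,\\
z&=\underline b-b:&&\mathcal L_{\kappa_3}z+\omega z=(\omega-\overline\omega)\,\underline b-\kappa_4\mu|D(v)|^2\le0 .
\end{aligned}
$$

This gives (2) and completes the proof of the theorem. ∎

## 3. Uniqueness and Lipschitz dependence

This section is not needed for the theorem.

**Corollary.** *The solution is unique. If $u_0$ and $w_0$ satisfy the hypotheses of the theorem with the same $\delta$ and $K$, then their solutions satisfy $\|u-w\|_X\le C\|u_0-w_0\|_{H^2}$.*

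*Proof.* For any solution with datum $u_0$, the $X$-norm over $[0,\tau]$ tends to $\sqrt M\|u_0\|_{H^2}<R$ as $\tau\to0$. So for small $\tau$, any two such solutions are fixed points of the contraction of Step 4 on $[0,\tau]$, and they agree there. By continuity, they agree on a maximal interval $[0,t_1]$. If $t_1<T$, the same argument started at $t_1$, with a new $\rho$, contradicts maximality.

The proof of (14) did not use $u(0)=w(0)$. For different data, (6) bounds the bracket in (14) as before, up to an extra term $C\|u_0-w_0\|_{H^2}$. The difference estimate of Step 4 then becomes

$$\|u-w\|_X\le C\|u_0-w_0\|_{H^2}+(1-\varepsilon)\|u-w\|_X ,$$

which proves the claim. ∎
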